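# QUASI-POLYNOMIAL SAME-SET HITTING IN PRODUCT SPACES

Claude

*Autonomous unpublished manuscript*

Several random words are generated, column by column, from a distribution that has equal marginals, charges every constant column and has correlation less than one. It is shown that all the words fall into any given set of measure $\mu$ with probability at least $\exp(-C\ln^C(e/\mu))$, whatever their length. The previous bound for this class, due to Hązła, Holenstein and Mossel, is triply exponential. The proof uses an extremal measure on the set, a comparison of posterior biases under different channels, and a sequential coupling.

**1. Introduction.** Let $X$ be a finite set and $P$ a probability measure (p.m.) on $X^\ell$, $\ell\ge2$, whose marginals all equal $\pi$. Drawing $n$ independent columns from $P$ produces $\ell$ dependent words in $X^n$. The probability that all of them belong to $A\subseteq X^n$ is denoted $P^n(A^\ell)$. Following Hązła, Holenstein and Mossel [6], $P$ is *same-set hitting* if this probability has a positive lower bound depending on $\mu=\pi^n(A)>0$ but not on $n$. Questions about progressions over finite fields, sunflowers and noise stability all have this form.

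If $P$ has full support, reverse hypercontractivity gives the bound $\mu^C$, even for $\ell$ different sets [12]. If $P$ has a zero, no bound holds for different sets, already for $n=1$. The main theorem of [6] for arbitrary $\ell$ covers the p.m.'s that charge all constant columns and satisfy $\rho(P)<1$. Here $\rho(P)$ is the largest maximal correlation between one entry of the column and the remaining entries. The proof uses the invariance principle of [11] and yields

$$P^n(A^\ell)\ge 1/\exp\exp\exp(\mu^{-C})$$

for small $\mu$. The problem of the true dependence on $\mu$, in particular of when it is polynomial, is raised in [6]. A polynomial bound is proved there for symmetric $P$ with $\ell=2$.

For $\ell=3$, same-set hitting has since been established under weaker hypotheses, with bounds of tower type at best [2], or by means of the density Hales–Jewett theorem [14]. For the particular pattern of sunflowers, algebraic methods give exponential density bounds [3]. For the whole class considered in [6], no improvement appears to be in the literature.

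Theorem 1 in Section 3 gives, for this whole class,

$$P^n(A^\ell)\ge\exp\bigl(-C\ln^C(e/\mu)\bigr).$$

It follows that sets avoiding the corresponding pattern have measure $\exp(-n^{\Omega(1)})$. Since $P^n(A^\ell)\le\mu$, the worst case of $\ln(1/P^n(A^\ell))$ is thereby determined up to a power. Whether that power can be taken equal to one, which would be a polynomial bound, is not decided here.

The proof has three parts. First, after few coordinates are fixed, $A$ carries a p.m. under which a noisy observation of the other coordinates is unlikely to reveal much about any one coordinate. Second, the noise, which $P$ does not permit, is exchanged for the local changes that $P$ does permit. This is Theorem 2, which holds for every p.m. on $X^n$. Third, the $\ell$ words are coupled one column at a time.

Several ingredients have precedents. Fixing coordinates to increase a potential is used in [6], and applying hypercontractivity to each influence separately goes back to [7]. The links between contraction of divergence and hypercontractive inequalities are from [1, 4]. Lemma 1 is a form of the area theorem of coding theory [10]. Sequential couplings are due to Marton [9]; for their role in reverse inequalities, see [8].

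## 2. Preliminaries.

2.1. *Divergence.* Throughout, $|X|\ge2$ and $\pi$ is strictly positive. A p.m. on $X$ is regarded as a vector, and $|\cdot|$ is the Euclidean norm. The letters $c,C$ denote positive constants that may change from line to line. They never depend on $n$, or on the sets and p.m.'s considered on $X^n$.

The information divergence is denoted $D(\cdot\|\cdot)$, and $D(\nu)\triangleq D(\nu\|\pi^n)$. Its convexity, the chain rule, data processing and the Pinsker inequality are used freely [5]. When two laws $\mathsf Q,\mathsf P$ of some random variables are given, $D[v]$ is the divergence of the $\mathsf Q$-law of $v$ from its $\mathsf P$-law. The conditional divergence, averaged under $\mathsf Q$, is $D[v|u]$. By convexity,

$$D[v|u]\le D[v|u,h]\qquad\text{if }\ \mathsf P(v|u,h)=\mathsf P(v|u).\tag{1}$$

Suppose $x=(x_1,\dots,x_n)$ has independent coordinates under $\mathsf P$. Then (1) gives $D[x_R]\le\sum_{i\in R}D[x_i|x_{<i}]$ for each set $R$ of indices. If $R$ is random and contains each index with probability $1-t$, averaging gives Shearer's inequality

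$$\mathbb E_R\,D[x_R]\le(1-t)D[x].\tag{2}$$

2.2. *Flexible measures.* Let $P$ be a p.m. on a finite product $X_1\times\dots\times X_\ell$ with strictly positive marginals. The graph $G_j$ on $X_j$ joins $a\ne b$ if the support of $P$ contains two columns that have $a$ and $b$, respectively, in position $j$ and agree elsewhere. Call $P$ *flexible* if every $G_j$ is connected. By [13], this is equivalent to $\rho(P)<1$.

EXAMPLE 1. Let $X=\mathbb Z_7$ and let $P$ be uniform on the columns

$$(a,a,a),\quad(a+1,a,a),\quad(a,a+2,a),\quad(a,a,a+3),\qquad a\in X.$$

The marginals are uniform and each $G_j$ is a cycle of length seven, so $P$ is flexible. No two of these graphs share an edge.

2.3. *Channels.* A *channel* is a stochastic matrix $K$ with rows indexed by $X$. It acts independently on the letters of a word, and $\nu K$ is the output law when the input law is $\nu$. The composition "$K$, then $K'$" is written $KK'$ and is said to be *degraded* from $K$. The identity channel is $I$.

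The *erasure channel* $E_t$ replaces its input, with probability $t$, by a special symbol. The *noise channel* $N_t$ replaces it, with probability $t$, by an independent sample from $\pi$. Thus $N_t$ is degraded from $E_t$.

Let $G$ be a connected graph on $X$ with $|G|$ edges. Its *cells* are its edges and the singletons of $X$. For an edge $e$, the channel $M_e$ maps both endpoints of $e$ to $e$ and every other letter $a$ to $\{a\}$. The channel $W_{G,s}$ outputs the singleton of its input with probability $1-s$. Otherwise it chooses an edge $e$ uniformly and applies $M_e$. These random choices are included in the output.

2.4. *Biases.* Let $x$ have law $\nu$ on $X^n$, and let $z$ be the corresponding output of $K$. Let $p_i$ be the conditional law of $x_i$ given $z_{-i}=(z_j)_{j\ne i}$. For a function $f$ on the p.m.'s on $X$, put

$$B_f(\nu,K)\triangleq\sum_{i=1}^n\mathbb E f(p_i).$$

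For $f(p)=|p-\pi|^2$ and $f(p)=|p-\pi|^4$, write $B_2$ and $B_4$. If $f$ is convex, Jensen's inequality shows that $\mathbb Ef(p_i)$ does not increase when $K$ is degraded or part of the conditioning is dropped.

LEMMA 1. *If $K=N_t$ with $t>0$, or $K=W_{G,s}$ with $s>0$, then $B_2(\nu,K)\le CD(\nu)$, where $C$ depends only on $\pi$ and $K$.*

PROOF. First,

$$\Delta(p)\triangleq D(p\|\pi)-D(pK\|\pi K)\ge c|p-\pi|^2.$$

For $N_t$, convexity gives $\Delta(p)\ge tD(p\|\pi)$, and the Pinsker inequality applies. For $W_{G,s}$,

$$\Delta(p)=\frac s{|G|}\sum_e p(e)D\bigl(p(\cdot|e)\|\pi(\cdot|e)\bigr)\ge\frac{2s}{|G|}\sum_{e=\{a,b\}}(p_a\pi_b-p_b\pi_a)^2 .$$

By connectedness, the last quadratic form vanishes only on the multiples of $\pi$, whence the claim.

Let $q_i$ be the law of $x_i$ given $(x_{<i},z_{>i})$. Replace the letters of $x$ by those of $z$, one at a time, starting from the last. The chain rule gives

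$$D(\nu)-D(\nu K\|\pi^nK)=\sum_i\mathbb E\Delta(q_i).$$

Since $p_i=\mathbb E[q_i|z_{-i}]$, the assertion follows. $\square$

**3. Main results.** The constants in the following theorem and its corollaries depend only on the column distributions involved.

THEOREM 1. *Let $P$ be a flexible p.m. on $X^\ell$ with all marginals equal to $\pi$, and with $P(a,\dots,a)>0$ for every $a\in X$. There is a constant $C$ such that for all $n$, all $k\ge1$ and all $A\subseteq X^n$ with $\pi^n(A)\ge e^{-k}$,*

$$P^n(A^\ell)\ge\exp(-Ck^C).$$

The version for a function $f:X^n\to[0,1]$ of mean $\mu$, considered in [6], follows by taking $A=\{f\ge\mu/2\}$. The diagonal can also be replaced by any coupling in the smallest face of the polytope of couplings that contains $P$.

COROLLARY 1. *Let $P$ be a flexible p.m. on $X_1\times\dots\times X_\ell$, and let $Q\ll P$ have the same marginals. For $A_j\subseteq X_j^n$ and $k\ge1$,*

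$$Q^n(A_1\times\dots\times A_\ell)\ge e^{-k}\quad\text{implies}\quad P^n(A_1\times\dots\times A_\ell)\ge\exp(-Ck^C).$$

PROOF. Let $X$ be the support of $Q$, let $\pi=Q$, and let $\iota_j:X\to X_j$ be the projections. The case $|X|=1$ is trivial. Draw $(a_1,\dots,a_\ell)$ from $P$ and then, independently for each $j$, an element of $X$ from $\pi(\cdot|\iota_j=a_j)$. The resulting p.m. $\tilde P$ on $X^\ell$ has marginals $\pi$. It charges the constant columns because $Q\ll P$.

Two letters are adjacent in the $j$th graph of $\tilde P$ whenever their images under $\iota_j$ are equal or adjacent in $G_j$. Hence $\tilde P$ is flexible. Let $A$ consist of the words whose image under $\iota_j$ lies in $A_j$ for every $j$. Then $\pi^n(A)\ge e^{-k}$ and $\tilde P^n(A^\ell)\le P^n(A_1\times\dots\times A_\ell)$, so Theorem 1 applies. $\square$

COROLLARY 2. *Let $P$ be as in Theorem 1. Suppose $A\subseteq X^n$ contains no $\ell$ distinct words all of whose columns belong to the support of $P$. Then $\pi^n(A)\le C\exp(-cn^c)$.*

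PROOF. Each $G_j$ has an edge, so any two entries of a column differ with positive probability. Hence $P^n(A^\ell)\le\binom\ell2e^{-cn}$. Compare this with Theorem 1 for $k=1-\ln\pi^n(A)$. $\square$

Three assertions are needed for Theorem 1. The first is proved in Section 4. For $J\subseteq\{1,\dots,n\}$ and $\omega\in X^J$, the *section* $A_\omega$ consists of the words on the remaining coordinates that complete $\omega$ to an element of $A$.

LEMMA 2. *For $0<t<1/3$ there are constants $c,C$ with the following property. If $\pi^n(A)\ge e^{-k}$ and $\eta>0$, then there exist $J$, $\omega\in X^J$ and a p.m. $\nu$ concentrated on $A_\omega$ such that*

$$|J|\le k/\eta,\qquad D(\nu)\le2k/t,\qquad B_4(\nu,N_{3t})\le Ck\eta^c .$$

The fourth power serves to disregard many small biases. For a product measure whose factors are at distance $\sqrt{k/n}$ from $\pi$, one has $B_2=k$ but $B_4=k^2/n$.

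The second assertion is proved in Section 5. It allows one p.m. $\nu$ to serve all the graphs $G_j$, even when they are unrelated as in Example 1.

THEOREM 2. *For a connected graph $G$ on $X$ and $0<s\le1$ there are $t_0>0$ and $C$ such that*

$$B_4(\nu,W_{G,s})\le C^LB_4(\nu,N_t)+C2^{-L}D(\nu)$$

*for every p.m. $\nu$ on $X^n$, every $0<t\le t_0$ and every integer $L\ge1$.*

The third is proved in Section 6.

LEMMA 3. *Let $P$ be flexible with all marginals equal to $\pi$. There are $0<s\le1$, $\varepsilon>0$ and $C$ such that if $\nu(A)=1$ and $B_4(\nu,W_{G_j,s})\le\varepsilon$ for $1\le j\le\ell$, then*

$$P^n(A^\ell)\ge\exp\bigl(-C(1+D(\nu))\bigr).$$

PROOF OF THEOREM 1. Take $s$ and $\varepsilon$ from Lemma 3. Fix $t<1/3$ so small that Theorem 2 applies to $N_{3t}$ and each $G_j$. The p.m. $\nu$ of Lemma 2 then satisfies, for all $j$ and $L$,

$$B_4(\nu,W_{G_j,s})\le C^Lk\eta^c+C2^{-L}k .$$

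Let $L$ be the least positive integer for which the second term is at most $\varepsilon/2$. Then $C^L$ is bounded by a polynomial in $k$. Hence the first term is also at most $\varepsilon/2$ for some $\eta$ with $1/\eta\le Ck^C$. For this $\eta$ one has $|J|\le Ck^C$, and Lemma 3 applied to $A_\omega$ gives

$$P^n(A^\ell)\ge\Bigl(\min_aP(a,\dots,a)\Bigr)^{|J|}\,P^{n-|J|}(A_\omega^\ell)\ge\exp(-Ck^C).\qquad\square$$

**4. Extremal measures.** This section contains the proof of Lemma 2. Fix $0<t<1/3$, put $\lambda=1-t/2$, and for a p.m. $\nu$ on any power $X^m$ let

$$F(\nu)\triangleq D(\nu E_t\|\pi^mE_t)-\lambda D(\nu).$$

LEMMA 4. *Let $\pi^n(A)\ge e^{-k}$. Suppose $(J,\omega,\nu)$ maximizes $F(\nu)-\eta|J|$ subject to $\nu(A_\omega)=1$. Then:*

(i) $(t/2)D(\nu)+\eta|J|\le k$.

(ii) $D(\nu'E_t\|\nu E_t)\le\lambda D(\nu'\|\nu)$ *for every* $\nu'\ll\nu$.

(iii) *For the channel $E_t$ and each $i\notin J$, $\ \mathbb ED(p_i\|\pi)\le2\eta/t$.*

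A maximizer exists by compactness.

PROOF. (i) The choice $J=\varnothing$, $\nu=\pi^n(\cdot|A)$ shows that the maximum is at least $-k$. By (2), $F(\nu)\le-(t/2)D(\nu)$.

(ii) On the simplex of p.m.'s $\nu'\ll\nu$,

$$F(\nu')=D(\nu'E_t\|\nu E_t)-\lambda D(\nu'\|\nu)+\Lambda(\nu'),$$

where $\Lambda$ is affine. The maximizer $\nu$ lies in the relative interior of this simplex, and both divergences have zero derivative there. Hence $\Lambda$ is constant, equal to $F(\nu)$. The assertion is now the inequality $F(\nu')\le F(\nu)$.

(iii) Let $q$ be the law of $x_i$ and $\nu^a$ the law of $x_{-i}$ given $x_i=a$. Put $d=\mathbb ED(p_i\|\pi)$ and $d_0=D(q\|\pi)\le d$. Then $d-d_0$ is the mutual information between $x_i$ and $z_{-i}$.

By the chain rule, deleting $z_i$ decreases the divergence of the output by $(1-t)d$. Conditioning on $x_i$ afterward increases it, on average, by $d-d_0$. Moreover, $\sum_aq_aD(\nu^a)=D(\nu)-d_0$. Therefore,

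$$\sum_aq_aF(\nu^a)-F(\nu)=-(1-t)d+(d-d_0)+\lambda d_0\ge td/2 .$$

Each $\nu^a$ is admissible for $J\cup\{i\}$, so the left-hand side is at most $\eta$. $\square$

Property (ii) becomes hypercontractivity once noise is added.

LEMMA 5. *Let $x$ have a law $\nu$ satisfying Lemma* 4(ii). *Let $u$ be the output of $N_t$ with input $x$, and $v$ the output of $N_{2t}$ with input $u$. There are $\alpha,\beta\in(0,1]$ with $\alpha+\beta>1$, depending only on $\pi$ and $t$, such that*

$$\mathbb E\,g(u)h(v)\le(\mathbb Eg(u))^\alpha(\mathbb Eh(v))^\beta$$

*for all functions $g,h$ with values in $[0,1]$.*

PROOF. Let $\mathsf P$ be the law of $(x,u,v)$. Let $\mathsf Q$ be any law of $(u,v)$, extended to $x$ by $\mathsf Q(x|u,v)=\mathsf P(x|u)$. Under both laws, let $y$ be an output of $E_t$ with input $u$, generated with independent randomness.

For a set $R$ of indices, (1) gives $D[u_R]\le D[x_R]+D[u_R|x]$. Average over the set $R$ of unerased indices. Apply Lemma 4(ii) to the first term, and (2), conditionally on $x$, to the second. This yields

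$$D[y]\le\lambda D[x]+(1-t)D[u|x]\le\lambda D[x,u]=\lambda D[u].\tag{3}$$

Next, consider a single letter. Let $r$ be a p.m. on $X$, and $q$ a p.m. on $X^2$ with marginals $q',q''$. Let $\Delta$ be the divergence of $q$ from the law $q'(a)N_{2t}(a,b)$. Then

$$D(q''\|rN_{2t})\le(1-t)D(q'\|r)+C_0\Delta,\tag{4}$$

with $C_0\ge1$ depending only on $\pi$ and $t$. To see this, put $m=q'N_{2t}$ and $m'=rN_{2t}$, and write

$$D(q''\|m')=D(q''\|m)+D(m\|m')+\sum_a(q''_a-m_a)\ln\frac{m_a}{m'_a}.$$

The first term is at most $\Delta$. Since $m,m'\ge2t\pi$, the logarithms are at most $C|m-m'|$ in absolute value. By the Pinsker inequality, the sum is therefore at most

$$C\sqrt{\Delta\,D(m\|m')}\le tD(m\|m')+C\Delta .$$

Finally, $D(m\|m')\le(1-2t)D(q'\|r)$ by convexity, and $(1+t)(1-2t)\le1-t$. This proves (4).

Put $h_i=(v_{<i},y_{>i})$. By the chain rule,

$$D[v]-D[y]=\sum_i\bigl(D[v_i|h_i]-D[y_i|h_i]\bigr),$$

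where $D[y_i|h_i]=(1-t)D[u_i|h_i]$. By (4), applied conditionally on $h_i$, and by (1), the $i$th summand is at most

$$C_0D[v_i|u_i,h_i]\le C_0D[v_i|u,h_i]=C_0D[v_i|u,v_{<i}].$$

Together with (3), this gives $D[v]\le\lambda D[u]+C_0D[v|u]$. Equivalently,

$$\alpha D[u]+\beta D[v]\le D[u,v],\qquad\alpha=1-\lambda/C_0,\quad\beta=1/C_0.\tag{5}$$

Suppose $Z=\mathbb Eg(u)h(v)>0$, and let $\mathsf Q$ have $\mathsf P$-density $gh/Z$. Then $D[u,v]=\mathbb E_{\mathsf Q}\ln(gh)-\ln Z$. Also $D[u]\ge\mathbb E_{\mathsf Q}\ln g-\ln\mathbb Eg$, and similarly for $v$. Substitution in (5) gives

$$\ln Z\le\alpha\ln\mathbb Eg+\beta\ln\mathbb Eh+(1-\alpha)\mathbb E_{\mathsf Q}\ln g+(1-\beta)\mathbb E_{\mathsf Q}\ln h .$$

The last two terms are nonpositive. $\square$

PROOF OF LEMMA 2. Take the maximizer of Lemma 4. The first two assertions follow from its part (i).

With $u,v$ as in Lemma 5, let $p_i'$ and $p_i''$ be the laws of $x_i$ given $u_{-i}$ and $v_{-i}$, respectively. Put $g_i=|p_i'-\pi|^2/2$ and $h_i=|p_i''-\pi|^2/2$. These functions have values in $[0,1]$, and $h_i\le\mathbb E[g_i|v_{-i}]$. Hence

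$$\mathbb Eh_i^2\le\mathbb Eg_ih_i\le(\mathbb Eg_i)^{\alpha+\beta}.$$

Since $N_t$ is degraded from $E_t$, Lemma 4(iii) gives $\mathbb Eg_i\le C\eta$. Lemma 1 gives $\sum_i\mathbb Eg_i\le Ck$. Thus $B_4(\nu,N_tN_{2t})\le Ck\eta^{\alpha+\beta-1}$. The channel $N_{3t}$ is degraded from $N_tN_{2t}$, which completes the proof. $\square$

**5. Comparison of channels.** The constants in this section do not depend on $t$. Put $\delta=\frac12\min_a\pi_a$, so that each p.m. in the ball $U=\{p:|p-\pi|\le\delta\}$ has all entries at least $\delta$. Fix a smooth nondecreasing function $\chi$ that equals the identity near zero and is constant on $[\delta^4,\infty)$. Define

$$\phi(p)\triangleq\chi(|p-\pi|^4),\qquad H(p)\triangleq\sum_a(\sqrt{p_a}-\sqrt{\pi_a})^2,\qquad\psi(p)\triangleq|p-\pi|^4+H(p)^2 .$$

Both $\phi$ and $\psi$ lie between positive constant multiples of $|p-\pi|^4$. Both summands of $\psi$ are convex. The function $\phi$ is constant outside $U$, and its Hessian has norm at most $C|p-\pi|^2$.

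Let a pair of letters have law $\kappa$, and let the second letter pass through $K$. Denote by $\mathcal E_f(\kappa,K)$ the expectation of $f$ at the conditional law of the first letter given the output. Put

$$\gamma(\kappa)\triangleq\min_{K\in\{I,N_t\}}\sum_e\bigl[\mathcal E_\psi(\kappa,K)-\mathcal E_\psi(\kappa,KM_e)\bigr],$$

the sum running over the edges of $G$. Each summand is nonnegative. The law of the reversed pair is $\kappa^{\mathsf T}$.

The next lemma bounds the effect of noise by the effect of merging. When the second letter has very unlikely values, merging its values may lose no information. In that case the roles of the two letters are exchanged.

LEMMA 6. *If $0<t\le1/2$ and $M$ is $I$ or one of the channels $M_e$, then*

$$\mathcal E_\phi(\kappa,M)-\mathcal E_\phi(\kappa,N_tM)\le C\sqrt t\,\bigl[\gamma(\kappa)+\gamma(\kappa^{\mathsf T})\bigr].\tag{6}$$

PROOF. Let $w$ and $m$ be the first and second marginals of $\kappa$. For a cell $z$, let $m_z$ be its $m$-measure, and let $w+d_z$ be the law of the first letter given that the second lies in $z$. If $m_z=0$, put $d_z=0$. Summed over the outputs of $M$, $\sum_zm_zd_z=0$.

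Under $N_tM$, the output $z$ has probability $m_z'=(1-t)m_z+t\pi(z)$. The conditional law of the first letter is then $w+\theta_zd_z$, where $\theta_z=(1-t)m_z/m_z'$. Let

$$f_z(\theta)=\phi(w+\theta d_z)-\phi(w)-\theta\langle\nabla\phi(w),d_z\rangle .$$

The linear terms cancel, so the left-hand side of (6) equals

$$\sum_{z:\,m_z>0}m_z\bigl[f_z(1)-(1-t)f_z(\theta_z)/\theta_z\bigr].$$

Since $f_z(0)=f_z'(0)=0$, the function $f_z(\theta)/\theta$ and its derivative are bounded on $(0,1]$ by $\sup_{[0,1]}|f_z''|$. Further, $m_z(1-\theta_z)\le\min(m_z,2t)\le\sqrt{2tm_z}$ and $tm_z\le\sqrt{tm_z}$. Hence the left-hand side of (6) is at most

$$C\sqrt t\,{\sum_z}'\sqrt{m_z}\,\bigl(|w-\pi|^2+|d_z|^2\bigr)|d_z|^2.\tag{7}$$

The prime restricts the sum to those $z$ for which the segment from $w$ to $w+d_z$ meets $U$. For the other outputs $f_z$ vanishes on $[0,1]$.

*Case* 1: $m_b\ge\delta^2/2$ *for all* $b\in X$. Let $\Delta=\max_b|d_b|$. The sum in (7) is at most $C(|w-\pi|^2+\Delta^2)\Delta^2$.

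For either $K=I$ or $K=N_t$, every output $b$ has probability at least $c$. The conditional laws are $w+d_b'$, where $c\Delta\le\max_b|d_b'|\le\Delta$ and the mean of $d_b'$ is zero. As $G$ is connected, some edge $e=\{b,b'\}$ satisfies $|d_b'-d_{b'}'|\ge c\Delta$.

Let $\pi+y$ be the conditional law given the merged output $e$. It is within $\Delta$ of $w$, and at distance at least $c\Delta$ from one of $w+d_b'$ and $w+d_{b'}'$. For any vector $d$,

$$|y+d|^4-|y|^4-4|y|^2\langle y,d\rangle=2|y|^2|d|^2+\bigl(2\langle y,d\rangle+|d|^2\bigr)^2\ge c\bigl(|y|^2+|d|^2\bigr)|d|^2,$$

as is seen by separating $|d|\le4|y|$ from $|d|>4|y|$. Thus merging $e$ decreases the expectation of $|p-\pi|^4$ by at least

$$c(|y|^2+\Delta^2)\Delta^2\ge c(|w-\pi|^2+\Delta^2)\Delta^2.$$

Consequently, the sum in (7) is at most $C\gamma(\kappa)$.

*Case* 2: $m_{b_0}<\delta^2/2$ *for some* $b_0$. It suffices to show

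$$\gamma(\kappa^{\mathsf T})\ge c\sqrt{m_z}\,|d_z|^2\tag{8}$$

for each $z$ in (7). Write $d=d_z$, assume $d\ne0$, and choose $r=w+\theta d\in U$ with $0\le\theta\le1$.

Applying $N_t$ to the first letter leaves $m$ unchanged, multiplies every $d_z$ by $1-t$, and replaces $w$ and $r$ by $wN_t$ and $rN_t\in U$. The hypotheses of this case are thus preserved. So only $K=I$ needs to be considered in the definition of $\gamma(\kappa^{\mathsf T})$.

We first find an edge $e=\{a,a'\}$ with

$$w(e)\ge\delta/2,\qquad|w_ad(a')-w_{a'}d(a)|\ge c|d|.\tag{9}$$

Put $\xi_a=d(a)/r_a$ and $\xi^*=\max_a\xi_a$. The entries of $d$ sum to zero, so $\xi^*\ge c|d|$ and $\min_a\xi_a\le0$. Since $\theta\xi_a=1-w_a/r_a\le1$ for all $a$, every letter with $w_a<\delta/2$ has $\xi_a>\xi^*/2$.

Follow a simple path in $G$ from a minimizer of $\xi$ to a maximizer, and stop at the first letter where $\xi$ exceeds $\xi^*/2$. All earlier letters have $w$-measure at least $\delta/2$. Along one of the edges traversed, $\xi$ increases by at least $\xi^*/(2|X|)$. This edge satisfies (9), because

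$$w_ad(a')-w_{a'}d(a)=r_ar_{a'}(\xi_{a'}-\xi_a).$$

Let $q_a$, $q_{a'}$ and $q_e$ be the laws of the second letter given that the first equals $a$, equals $a'$ or lies in $e$. Terms of zero weight are omitted below. One has $q_e(b_0)\le m_{b_0}/w(e)\le\delta\le\pi_{b_0}/2$, and thus $H(q_e)\ge c$. Using $H^2-H(q_e)^2\ge2H(q_e)(H-H(q_e))$, merging $e$ decreases the expectation of $H^2$ by at least $cT$, where

$$T=w_aH(q_a)+w_{a'}H(q_{a'})-w(e)H(q_e).$$

With $p^b=w+d_b$, the formula $H(q)=2-2\sum_b\sqrt{\pi_bq_b}$ gives

$$T=2\sum_b\sqrt{\pi_bm_b}\,\Bigl[\sqrt{w(e)p^b(e)}-\sqrt{w_ap^b_a}-\sqrt{w_{a'}p^b_{a'}}\Bigr].$$

By the identity

$$w(e)p(e)-\bigl(\sqrt{w_ap_a}+\sqrt{w_{a'}p_{a'}}\bigr)^2=\bigl(\sqrt{w_ap_{a'}}-\sqrt{w_{a'}p_a}\bigr)^2,$$

the bracket is at least $\frac18\bigl(w_ad_b(a')-w_{a'}d_b(a)\bigr)^2$. Finally, $d=\sum_{b\in z}(m_b/m_z)d_b$, and $\sqrt{m_b}\ge\sqrt{m_z}\,(m_b/m_z)$ for $b\in z$. By convexity of the square,

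$$T\ge c\sqrt{m_z}\,\bigl(w_ad(a')-w_{a'}d(a)\bigr)^2 .$$

This and (9) prove (8). $\square$

PROOF OF THEOREM 2. For $\tau,\sigma\in[0,1]$, let the channel $K_{\tau,\sigma}$ first apply $N_t$ with probability $\sigma$, and $I$ otherwise, and then apply $W_{G,\tau}$. Its output also records which of $N_t$ and $I$ was chosen. Denote by $B(\tau,\sigma)$, $\Phi(\tau,\sigma)$ and $\Psi(\tau,\sigma)$ the values of $B_4$, $B_\phi$ and $B_\psi$ at $(\nu,K_{\tau,\sigma})$. These are polynomials in $\tau$ and $\sigma$, and they agree up to constant factors.

Let $\kappa_{ij}$ be the law of $(x_i,x_j)$ given the outputs at all other coordinates. Differentiating with respect to the parameters of one coordinate at a time gives

$$-\partial_\sigma\Phi=\sum_{i\ne j}\mathbb E\bigl[\mathcal E_\phi(\kappa_{ij},M)-\mathcal E_\phi(\kappa_{ij},N_tM)\bigr],$$

$$-\partial_\tau\Psi=\frac1{|G|}\sum_{i\ne j}\sum_e\mathbb E\bigl[\mathcal E_\psi(\kappa_{ij},K)-\mathcal E_\psi(\kappa_{ij},KM_e)\bigr].$$

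Here $M$ is the merging channel or identity, and $K\in\{I,N_t\}$ the first channel, chosen at coordinate $j$. Both are independent of $\kappa_{ij}$. The same formulas hold for $B$. Since $N_tM$ is degraded from $M$, and $KM_e$ from $K$, they show that $B$ is nonincreasing in both variables.

As $\kappa_{ji}=\kappa_{ij}^{\mathsf T}$, Lemma 6 implies

$$-\partial_\sigma\Phi\le-C\sqrt t\,\partial_\tau\Psi .$$

Integrate over a rectangle $[\tau,\tau+s/(4L)]\times[\sigma,\sigma+1/L]$. The ratio of its sides does not depend on $L$. Using the monotonicity of $B$ and its comparability with $\Phi$ and $\Psi$, we get

$$B\Bigl(\tau+\frac s{4L},\sigma\Bigr)\le C_1\Bigl[B\Bigl(\tau,\sigma+\frac1L\Bigr)+\sqrt t\,B(\tau,\sigma)\Bigr],\tag{10}$$

where $C_1\ge1$ depends on neither $t$ nor $L$.

Starting from $B(s,0)$, apply (10) repeatedly, until each term has $\sigma=1$ or $\tau=s/2$. This takes at most $2L$ steps and produces at most $4^L$ terms. A term that ends with $\sigma<1$ has collected more than $L$ factors $\sqrt t$. Hence

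$$B(s,0)\le(4C_1^2)^L\bigl[B(0,1)+t^{L/2}B(s/2,0)\bigr].$$

Here $B(s,0)=B_4(\nu,W_{G,s})$ and $B(0,1)=B_4(\nu,N_t)$. By Lemma 1, $B(s/2,0)\le2B_2(\nu,W_{G,s/2})\le CD(\nu)$. The theorem follows with $t_0=(8C_1^2)^{-2}$. $\square$

**6. Sequential coupling.** It remains to prove Lemma 3. The p.m. $P$ is first written as a mixture of product measures.

For each $j$ and each edge $e=\{a,b\}$ of $G_j$, fix two columns in the support of $P$ that witness this edge. Let $R_{j,e}$ give them the masses $\pi_a$ and $\pi_b$. Choose $s>0$ so small that

$$P_0=P-\sum_j\frac s{|G_j|}\sum_eR_{j,e}$$

is positive on the whole support of $P$.

Define a p.m. $\Gamma$ on $\ell$-tuples of cells as follows. Tuples of singletons have the masses given by $P_0$. For each $j$ and $e$, the mass $s\pi(e)/|G_j|$ is given to the tuple that has $e$ in position $j$ and, elsewhere, the common letters of the two fixed columns. If $(z^1,\dots,z^\ell)$ has law $\Gamma$ and letters are drawn independently from the p.m.'s $\pi(\cdot|z^j)$, the resulting column has law $P$.

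Let $V_j$ be the channel that outputs only the cell produced by $W_{G_j,s}$. The $j$th marginal of $\Gamma$ is $\pi V_j$. Indeed, the two agree on edges, and both yield $\pi$ when a letter is drawn from the cell.

LEMMA 7. *There is $\delta_0>0$ such that, whenever p.m.'s $p^1,\dots,p^\ell$ are within $\delta_0$ of $\pi$, some p.m. $\Gamma'\ll\Gamma$ has marginals $p^jV_j$ and satisfies*

$$D(\Gamma'\|\Gamma)\le C\sum_j|p^j-\pi|^2 .$$

PROOF. Consider the linear map that sends a signed measure on the support of $\Gamma$ to its $\ell$ marginals. A tuple of functions $(f_j)$ annihilates its range if and only if $\sum_jf_j(z^j)=0$ on that support.

For an edge $e=\{a,b\}$ of $G_j$, the support contains three tuples that agree outside position $j$ and have $\{a\}$, $\{b\}$ and $e$ there. Hence $f_j(\{a\})=f_j(\{b\})=f_j(e)$, and $f_j$ is constant by connectedness. The range therefore contains every tuple of signed measures each of total mass zero.

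Apply a fixed linear right inverse to $((p^j-\pi)V_j)_j$, and add the result to $\Gamma$ to obtain $\Gamma'$. For small $\delta_0$ this is a p.m. The bound follows from $D(\Gamma'\|\Gamma)\le\sum(\Gamma'-\Gamma)^2/\Gamma$. $\square$

PROOF OF LEMMA 3. Put $\varepsilon=\delta_0^4/(4\ell)$. For a word $z$ of cells, let $m(z)$ be the $\pi^n$-probability of $A$ conditioned on the box $z_1\times\dots\times z_n$. The mixture representation gives

$$P^n(A^\ell)=\mathbb E_{\Gamma^n}\prod_jm(z^j).\tag{11}$$

Construct a law $Q$ of $(z^1,\dots,z^\ell)$ column by column. At step $i$, let $p_i^j$ be the conditional law of $x_i$, for $x$ with law $\nu$, given that the first $i-1$ outputs of $V_j$ are $z^j_{<i}$. Call the step *good* if all $p_i^j$ are within $\delta_0$ of $\pi$. At a good step, draw the next column from the p.m. of Lemma 7. Otherwise, draw it from the product of the p.m.'s $p_i^jV_j$.

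In either case the conditional marginals are $p_i^jV_j$, so $z^j$ has law $\nu V_j$ under $Q$. By the Markov and Jensen inequalities, the probability that some step is not good is at most

$$\delta_0^{-4}\sum_jB_4(\nu,W_{G_j,s})\le1/4 .$$

Given the output $z$ of $V_j$, the posterior of $\pi^n$ is $\pi^n$ conditioned on the box. The posterior of $\nu$ is concentrated on $A$, so its divergence from the former is at least $-\ln m(z)$. The chain rule now gives $\mathbb E_Q[-\ln m(z^j)]\le D(\nu)$. Let $S$ be the event that all steps are good and

$$\prod_jm(z^j)\ge\exp\bigl(-4\ell(1+D(\nu))\bigr).\tag{12}$$

By another application of the Markov inequality, $Q(S)\ge1/2$.

Let $Q'$ be constructed like $Q$, except that $\Gamma$ is used from the first step that is not good onward. Then $Q'(S)=Q(S)$. Only the steps before that one contribute to $D(Q'\|\Gamma^n)$, and on them $Q'$ agrees with $Q$. Lemmas 7 and 1 give

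$$D(Q'\|\Gamma^n)\le C\sum_jB_2(\nu,W_{G_j,s})\le CD(\nu).$$

By data processing, $Q'(S)\ln(1/\Gamma^n(S))\le D(Q'\|\Gamma^n)+\ln2$. Hence $\Gamma^n(S)\ge\exp(-C(1+D(\nu)))$. Together with (11) and (12), this proves the lemma. $\square$
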